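\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathtools,esint,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\theoremstyle{remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the $C^{p'}$-regularity conjecture near $p=2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of S.-C.~Lee and T.~Lee that the $C^{p'}$-regularity conjecture holds in all dimensions for $p>2$ near $2$, and of their asymptotically sharp gradient estimate for $p$-harmonic functions. We treat the $p$-Laplace equation as a linear equation and follow the distance between the extreme eigenvalues of the mean Hessian from one ball to a smaller one. The conjecture then comes down to the inequality $2/\pi<1$. The gradient estimate needs no compactness argument and no separate treatment of critical points.
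\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the interior regularity of weak solutions $u\in W^{1,p}(B_1)$ to
\begin{equation}\label{eq-poisson}
    -\Delta_pu=f\quad\text{in $B_1\subset\R^d$},\qquad f\in L^\infty(B_1),
\end{equation}
for $d\geq2$ and $p>2$. By the work of Ural'ceva~\cite{Ura68}, DiBenedetto~\cite{DB83}, Tolksdorf~\cite{Tol84}, and others, $Du$ is locally H\"older continuous with some small exponent. If $p'=p/(p-1)$, then $|x|^{p'}$ has constant $p$-Laplacian, so this exponent is at most $p'-1=1/(p-1)$. The conjecture is that the bound is attained.

\begin{conjecture}[$C^{p'}$-regularity conjecture]
Every weak solution of \eqref{eq-poisson} lies in $C^{1,1/(p-1)}_{\mathrm{loc}}(B_1)$.
\end{conjecture}

Ara\'ujo--Teixeira--Urbano settled the planar case \cite{ATU17}. They also reduced the general case to a $C^{1,\alpha}$ estimate for $p$-harmonic functions with some $\alpha>1/(p-1)$; see \cite{ATU18} and Theorem~\ref{thm-ATU} below. Near $p=2$, the perturbation arguments of Pimentel--Rampasso--Santos~\cite{PRS20} and Guarnotta--Mosconi~\cite{GM23} give exponents tending to $1$, but not fast enough. Lee--Lee~\cite{LL26} passed the threshold in all dimensions. Their proof uses compactness, a first variation around harmonic quadratics, and separate iterations near and away from critical points.

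Stronger results have followed. Oh~\cite{Oh26} reached the optimal exponent for $p$-harmonic functions near $p=2$, by weighted estimates and comparison with planar solutions. Behn--Diening--Nowak~\cite{BDN26} covered explicit ranges of $p$ for $d\leq4$, and Ma--Wang--Zhu~\cite{MWZ26} covered large $p$. Lee--Oh~\cite{LO26} proved the conjecture for all $p>2$ with computer assistance. Near $p=2$, they use a weighted Hessian estimate that rests on Hermite expansions and numerically evaluated integrals.

Our purpose is to give a short and elementary proof of the two main theorems of \cite{LL26}. The first is the conjecture near $p=2$.

\begin{theorem}[$C^{p'}$-regularity near $p=2$]\label{thm-conjecture}
For each $d\geq2$ there is $\eps_d>0$ with the following property. If $2<p<2+\eps_d$, then every weak solution $u\in W^{1,p}(B_1)$ of \eqref{eq-poisson} lies in $C^{1,1/(p-1)}_{\mathrm{loc}}(B_1)$, and
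\[
    \|u\|_{C^{1,\frac1{p-1}}(\overline B_{1/2})}\leq C(d,p)\Bigl(\|u\|_{L^p(B_1)}+\|f\|_{L^\infty(B_1)}^{\frac1{p-1}}\Bigr).
\]
\end{theorem}

The second concerns the homogeneous equation.

\begin{theorem}[Gradient estimate for $p$-harmonic functions]\label{thm-harmonic}
For each $d\geq2$ and $0<c<1/2$ there is $\eps_{d,c}>0$ with the following property. If $2<p<2+\eps_{d,c}$, then
\[
    \beta_{p,c}\coloneqq\frac1{p-1}+c(p-2)\in(0,1),
\]
every $p$-harmonic function $u\in W^{1,p}(B_1)$ lies in $C^{1,\beta_{p,c}}_{\mathrm{loc}}(B_1)$, and
\[
    \|u\|_{C^{1,\beta_{p,c}}(\overline B_{1/2})}\leq C(d,p,c)\|u\|_{L^\infty(B_1)}.
\]
\end{theorem}

No $c>1/2$ is admissible, because the optimal planar exponent of Iwaniec--Manfredi~\cite{IM89} is $1-\frac12(p-2)+O((p-2)^2)$.

We now describe the proof. Put $\eps=p-2$. A $p$-harmonic function solves
\begin{equation}\label{eq-linear}
    \Delta u+\eps\,D^2u\,\nu\cdot\nu=0,
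\end{equation}
where $\nu$ is the direction of $Du$. We show that the $L^2$ average of $D^2u$ over $B_r$ grows at most like $r^{-\kappa\eps}$ as $r\to0$, which gives $u\in C^{1,1-\kappa\eps}$. Since $1/(p-1)=1-\eps+O(\eps^2)$, any $\kappa<1$ yields Theorem~\ref{thm-conjecture}.

\medskip
\noindent\textit{Step 1: Excess decay.} By \eqref{eq-linear}, $\Delta u$ is small compared with $D^2u$. Comparison with a harmonic function therefore keeps $D^2u$ close to its mean $M_r$ over $B_r$, and only the growth of $M_r$ matters.

\medskip
\noindent\textit{Step 2: Uniform gap.} We measure a symmetric matrix $M$ by its spread $\sigma(M)=\lambda_{\max}-\lambda_{\min}$. An integration by parts bounds the growth of $\sigma(M_r)$ by an integral of $\eps M_r\nu\cdot\nu$ against $\cos2\theta$, where $\theta$ is the angle in the plane of the two extreme eigenvectors. The values of $M\nu\cdot\nu$ lie in an interval of length $\sigma(M)$, and the mean of $|\cos2\theta|$ is $2/\pi$. This allows every $\kappa>2/\pi$, whatever the unit field $\nu$ is.

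\medskip
\noindent\textit{Step 3: Iteration.} The two steps combine into one inequality between the radii $1$ and $\rho$. It holds at every center and can be iterated as it stands.

\medskip
For Theorem~\ref{thm-harmonic} we also use that $\nu$ is the direction of $Du$. One Fourier coefficient on a circle then lowers $2/\pi$ to $1/2$.

Several ingredients have earlier sources. That the first-order drift of the quadratic part decides the exponent is the insight of \cite{LL26}. The spread was used for this problem by Oh~\cite{Oh26}. For trace-free matrices our Lemma~\ref{lem-circle} is a weak form of \cite[Lemma~2.2]{Oh26}, and the lower bound for $|Mx|$ used in the appendix also appears there. An arbitrary unit field $\nu$ is allowed in the matrix inequality of \cite[Section~3]{LO26}. Step~1 is the classical method of Cordes and Campanato, and quadratic parts are followed across scales in \cite{ASW10,MM13}, among other places. Our contribution is the observation that, for the spread, the trivial bound on $M\nu\cdot\nu$ already passes the threshold, together with the one-step iteration, which replaces the blow-up arguments and weighted spaces of those proofs. No result of \cite{LL26,LO26,Oh26} is used.

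Section~\ref{sec-prelim} fixes the notation and states the results we quote. Sections~\ref{sec-excess}, \ref{sec-gap}, and \ref{sec-proof} carry out the three steps. Appendix~\ref{sec-appendix} gives the constant $1/2$ and is needed only for Theorem~\ref{thm-harmonic}.

\section{Preliminaries}\label{sec-prelim}

Throughout, $\eps=p-2\in(0,1/2)$ and $\rho\in(0,1/2]$. The letter $C$ denotes constants depending only on $d$, and $C_\rho$ denotes constants depending only on $d$ and $\rho$. Any other dependence is displayed.

For a symmetric matrix $M$, let $|M|$ be its Frobenius norm and let
\[
    \sigma(M)\coloneqq\lambda_{\max}(M)-\lambda_{\min}(M)=\max_{|e|=|e'|=1}\,(Me\cdot e-Me'\cdot e')
\]
be its \emph{spread}. This is a seminorm, and $\sigma(M)\leq2|M|$. For $u\in W^{2,2}(B_1)$ and $0<r\leq1$, we set
\[
    M_r\coloneqq\fint_{B_r}D^2u,\qquad
    \mathcal E_r\coloneqq\Bigl(\fint_{B_r}|D^2u-M_r|^2\Bigr)^{1/2},\qquad
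    N_r(u)\coloneqq\max\Bigl\{\sigma(M_r),\frac{\mathcal E_r}{\sqrt\eps}\Bigr\}.
\]

We call $(u,\nu)$ a \emph{solution pair} if $u\in W^{2,2}(B_1)$, $\nu\colon B_1\to\Sph$ is measurable, and \eqref{eq-linear} holds almost everywhere. The pair is \emph{aligned} if $Du=|Du|\nu$ almost everywhere. These notions are preserved by rotations, by rescaling a smaller ball to $B_1$, and by multiplying $u$ by a positive constant.

For a solution pair, \eqref{eq-linear} prevents $D^2u$ from being positive or negative definite. Each eigenvalue is thus at most $\sigma(D^2u)$ in absolute value, so
\[
    |D^2u|\leq\sqrt d\,\sigma(D^2u)\leq\sqrt d\,\bigl(\sigma(M_r)+2|D^2u-M_r|\bigr).
\]
This gives the second of the following inequalities, and the first is clear:
\begin{equation}\label{eq-equivalence}
    \frac{\sqrt\eps}{2}\,N_r(u)\leq\Bigl(\fint_{B_r}|D^2u|^2\Bigr)^{1/2}\leq3\sqrt d\,N_r(u).
\end{equation}
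A solution pair is \emph{normalized} if $N_1(u)=1$. In that case \eqref{eq-linear} and \eqref{eq-equivalence} give
\begin{equation}\label{eq-normalized}
    \sigma(M_1)\leq1,\qquad \mathcal E_1\leq\sqrt\eps,\qquad\|\Delta u\|_{L^2(B_1)}\leq C\eps.
\end{equation}

We use two classical facts on $p$-harmonic functions with $2<p<3$. They are locally of class $C^1$ \cite{Ura68}, and they belong to $W^{2,2}_{\mathrm{loc}}$ \cite[Lemma~5.1]{MW88}.

\begin{lemma}\label{lem-pair}
Let $u$ be bounded and $p$-harmonic in $B_1$. Then there is a measurable unit field $\nu$ with $Du=|Du|\nu$ for which \eqref{eq-linear} holds almost everywhere, and
\[
    \|u\|_{W^{2,2}(B_{3/4})}\leq C(d,p)\|u\|_{L^\infty(B_1)}.
\]
\end{lemma}

\begin{proof}
On $\{Du\neq0\}$, take $\nu=Du/|Du|$ and expand $\operatorname{div}(|Du|^\eps Du)=0$ by the chain rule. On $\{Du=0\}$ we have $D^2u=0$ almost everywhere, so any constant $\nu$ will do. Let $\eta\in C_c^\infty(B_{7/8})$ equal $1$ on $B_{3/4}$. Since $\|D^2(\eta u)\|_{L^2}=\|\Delta(\eta u)\|_{L^2}$ and $|\Delta u|\leq\eps|D^2u|$,
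\[
    \|\eta D^2u\|_{L^2}\leq\eps\|\eta D^2u\|_{L^2}+C\|u\|_{W^{1,2}(B_{7/8})}.
\]
Absorb the first term on the right, and bound the second by the Caccioppoli inequality.
\end{proof}

As in \cite{LL26}, the passage from $f=0$ to bounded $f$ is made by the following theorem.

\begin{thmletter}[{Ara\'ujo--Teixeira--Urbano \cite[Theorem~2]{ATU18}}]\label{thm-ATU}
Let $d\geq2$, $p>2$, and $1/(p-1)<\alpha<1$. Suppose that $\|h\|_{C^{1,\alpha}(\overline B_{1/2})}\leq C_0\|h\|_{L^\infty(B_1)}$ for all bounded $p$-harmonic functions $h$ in $B_1$. Then the conclusion of Theorem~\ref{thm-conjecture} holds for this $p$, with a constant depending only on $d$, $p$, $\alpha$, and $C_0$.
\end{thmletter}

\section{Excess decay}\label{sec-excess}

\begin{lemma}\label{lem-excess}
Every normalized pair satisfies $\mathcal E_\rho\leq C\rho\sqrt\eps+C_\rho\eps$.
\end{lemma}

\begin{proof}
Let $w$ be the Newtonian potential of $\Delta u$ in $B_1$. By \cite[Theorem~9.9]{GT01} and \eqref{eq-normalized},
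\[
    \|D^2w\|_{L^2(B_1)}\leq\|\Delta u\|_{L^2(B_1)}\leq C\eps.
\]
The matrix $F\coloneqq D^2u-M_1-D^2w$ has harmonic entries, and $\|F\|_{L^2(B_1)}\leq C\sqrt\eps$. The interior gradient estimate for harmonic functions gives $|F-F(0)|\leq C\rho\sqrt\eps$ in $B_\rho$. Since the mean is the best constant approximation in $L^2$,
\[
    \mathcal E_\rho\leq\Bigl(\fint_{B_\rho}|F-F(0)+D^2w|^2\Bigr)^{1/2}\leq C\rho\sqrt\eps+C_\rho\eps.\qedhere
\]
\end{proof}

\section{Uniform gap}\label{sec-gap}

We call a matrix \emph{ordered} if it has the form $M=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$ with $\lambda_2\leq\lambda_i\leq\lambda_1$ for all $i$. Then $\sigma(M)=\lambda_1-\lambda_2$. For such $M$ and a measurable unit field $\nu$, define
\begin{equation}\label{eq-J}
    J_\rho(M,\nu)\coloneqq d\int_\rho^1\fint_{\Sph}(\omega_1^2-\omega_2^2)\,(M\nu\cdot\nu)(s\omega)\dd\omega\,\frac{\mathrm ds}{s}.
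\end{equation}
This quantity controls the growth of the spread.

\begin{lemma}\label{lem-drift}
Let $(u,\nu)$ be a normalized pair, and rotate the coordinates so that $M\coloneqq M_\rho$ is ordered. Then
\begin{equation}\label{eq-close}
    \|D^2u-M\|_{L^2(B_1)}\leq C_\rho\sqrt\eps,\qquad\sigma(M)\leq1+C_\rho\sqrt\eps,
\end{equation}
and
\begin{equation}\label{eq-drift}
    \sigma(M)\leq1+\eps J_\rho(M,\nu)+C_\rho\eps^{3/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|M-M_1|\leq\fint_{B_\rho}|D^2u-M_1|\leq\rho^{-d/2}\mathcal E_1$, so \eqref{eq-close} follows from \eqref{eq-normalized}.

Let $L\coloneqq D_{11}-D_{22}$. Let $\phi\in C^{1,1}(\overline B_1)$ be the radial function that vanishes on $\partial B_1$ and satisfies
\[
    D\phi(x)=\frac{\max\{|x|,\rho\}^{-d}-1}{d\,|B_1|}\,x.
\]
Differentiating, we find
\[
    \Delta\phi=\frac{\mathbf 1_{B_\rho}}{|B_\rho|}-\frac{1}{|B_1|},\qquad
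    L\phi=-\frac{x_1^2-x_2^2}{|B_1|\,|x|^{d+2}}\,\mathbf 1_{B_1\setminus B_\rho}.
\]
Both $\phi$ and $D\phi$ vanish on $\partial B_1$. Hence $\int_{B_1}\Delta\phi\,Lu=\int_{B_1}L\phi\,\Delta u$, by integration by parts for smooth $u$ and by density for $u\in W^{2,2}(B_1)$. In view of \eqref{eq-linear}, this reads
\[
    \fint_{B_\rho}Lu=\fint_{B_1}Lu+\frac{\eps}{|B_1|}\int_{B_1\setminus B_\rho}\frac{x_1^2-x_2^2}{|x|^{d+2}}\,D^2u\,\nu\cdot\nu\dd x.
\]
The left-hand side is $\sigma(M)$, and $\fint_{B_1}Lu\leq\sigma(M_1)\leq1$. By \eqref{eq-close}, replacing $D^2u$ with $M$ changes the last term by at most $C_\rho\eps^{3/2}$. In polar coordinates, that term then equals $\eps J_\rho(M,\nu)$.
\end{proof}

To compute averages over $\Sph$, we write $(\omega_1,\omega_2)=t(\cos\theta,\sin\theta)$ with $t\geq0$. By rotation invariance we may average first in $\theta$, with $\omega_3,\dots,\omega_d$, and hence $t$, fixed. Note that
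\begin{equation}\label{eq-polar}
    \omega_1^2-\omega_2^2=t^2\cos2\theta,\qquad d\fint_{\Sph}t^2\dd\omega=2.
\end{equation}

\begin{proposition}[Uniform gap]\label{prop-gap}
For every ordered $M$ and every measurable unit field $\nu$,
\[
    J_\rho(M,\nu)\leq\frac2\pi\,\sigma(M)\,|\log\rho|.
\]
\end{proposition}

\begin{proof}
Since $\omega_1^2-\omega_2^2$ has mean zero, we may subtract $(\lambda_1+\lambda_2)/2$ from $M\nu\cdot\nu$ in \eqref{eq-J}. The difference is at most $\sigma(M)/2$ in absolute value. By \eqref{eq-polar},
\[
    d\fint_{\Sph}|\omega_1^2-\omega_2^2|\dd\omega=2\fint_0^{2\pi}|\cos2\theta|\dd\theta=\frac4\pi.\qedhere
\]
\end{proof}

\section{Proof of the main theorems}\label{sec-proof}

\begin{lemma}[One step]\label{lem-step}
Let $1/2<\kappa<1$. There are $\rho,\eps_0\in(0,1/2]$, depending only on $d$ and $\kappa$, such that for $0<\eps<\eps_0$ a solution pair $(u,\nu)$ satisfies
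\[
    N_\rho(u)\leq\rho^{-\kappa\eps}N_1(u)
\]
in each of the following cases:
\begin{enumerate}[\upshape(i)]
    \item $\kappa>2/\pi$;
    \item the pair is aligned.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N_1(u)=0$, then $D^2u=0$ by \eqref{eq-equivalence}. We may therefore assume that the pair is normalized and that $M\coloneqq M_\rho$ is ordered. Put $\kappa_0=2/\pi$ in case (i) and $\kappa_0=1/2$ in case (ii), so that $\kappa_0<\kappa$. We claim that, for $\eps$ small in terms of $d$ and $\rho$,
\begin{equation}\label{eq-claim}
    \sigma(M)\leq1+\eps\bigl(\kappa_0|\log\rho|+C+C_\rho\sqrt\eps\bigr).
\end{equation}

In case (i), insert Proposition~\ref{prop-gap} into \eqref{eq-drift} and use the bound for $\sigma(M)$ in \eqref{eq-close}.

In case (ii), we may suppose that $\sigma(M)>1$. By \eqref{eq-normalized}, $|\tr M|\leq C_\rho\eps\leq\sigma(M)/2$ for small $\eps$. With $\xi=\fint_{B_1}Du$, the Poincar\'e inequality and \eqref{eq-close} give $\|Du-\xi-Mx\|_{L^2(B_1)}\leq C_\rho\sqrt\eps$. Now argue as in case (i), using Proposition~\ref{prop-sharp} with $V=Du$ in place of Proposition~\ref{prop-gap}. This proves \eqref{eq-claim}.

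Let $C$ and $C_\rho$ be large enough for both \eqref{eq-claim} and Lemma~\ref{lem-excess}. Choose $\rho$ so that $C\rho\leq1/2$ and $C+1\leq(\kappa-\kappa_0)|\log\rho|$. Then choose $\eps_0$ so that \eqref{eq-claim} applies and $C_\rho\sqrt{\eps_0}\leq1/2$. We obtain
\[
    \mathcal E_\rho\leq\sqrt\eps\qquad\text{and}\qquad\sigma(M)\leq1+\kappa\eps|\log\rho|\leq\rho^{-\kappa\eps}.\qedhere
\]
\end{proof}

\begin{lemma}[Iteration]\label{lem-iteration}
Let $\kappa$ and $\eps_0$ be as in Lemma~\ref{lem-step}, and let $0<\eps<\eps_0$. Then every bounded $p$-harmonic function $u$ in $B_1$ satisfies
\[
    \|u\|_{C^{1,1-\kappa\eps}(\overline B_{1/2})}\leq C(d,p,\kappa)\|u\|_{L^\infty(B_1)}.
\]
\end{lemma}

\begin{proof}
Fix $x_0\in\overline B_{1/2}$ and let $v(x)\coloneqq u(x_0+x/4)$. By Lemma~\ref{lem-pair} and \eqref{eq-equivalence}, $v$ belongs to an aligned pair and $N_1(v)\leq C(d,p)\|u\|_{L^\infty(B_1)}$. Applying Lemma~\ref{lem-step} to $\rho^{-2k}v(\rho^kx)$ for $k=0,1,\dots$ gives
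\[
    N_{\rho^k}(v)\leq\rho^{-k\kappa\eps}N_1(v)\qquad\text{for all $k\geq0$}.
\]
For $0<r\leq1/4$, take $k$ with $\rho^{k+1}<4r\leq\rho^k$. The Poincar\'e inequality and \eqref{eq-equivalence} yield
\[
    \fint_{B_r(x_0)}\bigl|Du-(Du)_{B_r(x_0)}\bigr|
    \leq Cr\Bigl(\fint_{B_r(x_0)}|D^2u|^2\Bigr)^{1/2}
    \leq C(d,p,\kappa)\,r^{1-\kappa\eps}\|u\|_{L^\infty(B_1)}.
\]
The lemma follows from Campanato's characterization of H\"older continuity \cite{Cam63} and the $L^2$ bound for $Du$ in Lemma~\ref{lem-pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-conjecture}]
Take $\kappa=2/3>2/\pi$, for which case (i) of Lemma~\ref{lem-step} suffices, and let $\eps_d=\eps_0$. Since $\eps<1/2$,
\[
    1-\frac23\eps>1-\frac{\eps}{1+\eps}=\frac1{p-1}.
\]
By Lemma~\ref{lem-iteration}, Theorem~\ref{thm-ATU} applies with $\alpha=1-2\eps/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-harmonic}]
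Fix $\kappa\in(1/2,1-c)$. For $\eps$ small in terms of $c$,
\[
    0<\beta_{p,c}=1-\Bigl(\frac1{1+\eps}-c\Bigr)\eps\leq1-\kappa\eps<1.
\]
Lemma~\ref{lem-iteration} gives the estimate. Applied after rescaling to balls compactly contained in $B_1$, on which $u$ is bounded, it also gives the local regularity.
\end{proof}

\appendix
\section{Sharp upper bound for \texorpdfstring{$J_\rho$}{J}}\label{sec-appendix}

We first treat the field $\nu=Mx/|Mx|$, for which $M\nu\cdot\nu$ is the function $g$ below.

\begin{lemma}\label{lem-circle}
Let $M$ be ordered with $\lambda_1>0>\lambda_2$, and let $g(\omega)\coloneqq\sum_i\lambda_i^3\omega_i^2\big/\sum_i\lambda_i^2\omega_i^2$. Then
\[
    d\fint_{\Sph}(\omega_1^2-\omega_2^2)\,g(\omega)\dd\omega\leq\frac12\sigma(M).
\]
\end{lemma}

\begin{proof}
Fix $\omega_3,\dots,\omega_d$ with $t>0$, and regard $g$ as a function of $\theta$. Its numerator and denominator are linear combinations of $\cos^2\theta$ and $\sin^2\theta$. Write the denominator as $a^2\cos^2\theta+b^2\sin^2\theta$ with $a,b>0$. Then
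\[
    g(\theta)=\frac{g(0)+g(\pi/2)}2+\frac{g(0)-g(\pi/2)}2\,q(\theta),\qquad
    q(\theta)\coloneqq\frac{a^2\cos^2\theta-b^2\sin^2\theta}{a^2\cos^2\theta+b^2\sin^2\theta}.
\]
With $k=(a-b)/(a+b)\in(-1,1)$, a geometric series gives
\[
    q(\theta)=\operatorname{Re}\frac{a\cos\theta+ib\sin\theta}{a\cos\theta-ib\sin\theta}
    =\operatorname{Re}\frac{e^{2i\theta}+k}{1+ke^{2i\theta}}
    =k+(1-k^2)\sum_{n\geq1}(-k)^{n-1}\cos2n\theta.
\]
Since $g$ takes its values in $[\lambda_2,\lambda_1]$, we conclude that
\[
    \fint_0^{2\pi}g(\theta)\cos2\theta\dd\theta=\frac{1-k^2}4\bigl(g(0)-g(\pi/2)\bigr)\leq\frac14\sigma(M).
\]
Multiply by $d\,t^2$, average over the sphere, and use \eqref{eq-polar}.
\end{proof}

An affine field $\xi+Mx$ is close to $Mx$ at large radii and to $\xi$ at small radii. The transition costs only a constant, independent of $\rho$ and $\xi$. This is why critical points need no separate treatment.

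\begin{proposition}\label{prop-sharp}
Let $M\neq0$ be ordered with $|\tr M|\leq\sigma(M)/2$. Let $V\in L^2(B_1;\R^d)$, and let $\nu$ be a measurable unit field with $V=|V|\nu$. Then for every $\xi\in\R^d$,
\[
    J_\rho(M,\nu)\leq\sigma(M)\Bigl(\frac12|\log\rho|+C\Bigr)+C_\rho\|V-\xi-Mx\|_{L^2(B_1)}.
\]
\end{proposition}

\begin{proof}
The hypotheses force $\sigma(M)>0$. Dividing $M$, $V$, and $\xi$ by it, we may assume that $\sigma(M)=1$. From $1+d\lambda_2\leq\tr M\leq d\lambda_1-1$ we get $\lambda_1\geq1/(2d)$ and $\lambda_2\leq-1/(2d)$. In particular $|\lambda_i|\leq1$ for all $i$, and for $x=s\omega$,
\[
    \frac{ts}{2d}\leq|Mx|\leq s.
\]
Let $z(x)\coloneqq Mx$ if $s>|\xi|$ and $z(x)\coloneqq\xi$ if $s\leq|\xi|$, and put $\nu_0\coloneqq z/|z|$ and $e\coloneqq V-\xi-Mx$. Then
\begin{equation}\label{eq-z}
    |z|\geq\frac t{2d}\max\{s,|\xi|\},\qquad|V-z|\leq|e|+\min\{s,|\xi|\}.
\end{equation}
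On a sphere of radius $s\leq|\xi|$ the field $\nu_0$ is constant, so this sphere contributes nothing to $J_\rho(M,\nu_0)$. Lemma~\ref{lem-circle} applies on the other spheres. Hence
\[
    J_\rho(M,\nu_0)\leq\frac12|\log\rho|.
\]

It remains to compare $\nu$ with $\nu_0$. The identity $|z|(\nu-\nu_0)=(|z|-|V|)\nu+V-z$ gives $|\nu-\nu_0|\leq2|V-z|/|z|$. Also $|M\nu\cdot\nu-M\nu_0\cdot\nu_0|\leq2|\nu-\nu_0|$ and $|\omega_1^2-\omega_2^2|\leq t$. By \eqref{eq-z}, for $s\geq\rho$ we have almost everywhere
\[
    |\omega_1^2-\omega_2^2|\,|M\nu\cdot\nu-M\nu_0\cdot\nu_0|\leq8d\Bigl(\frac{|e|}\rho+\frac{\min\{s,|\xi|\}}{\max\{s,|\xi|\}}\Bigr).
\]
The integral of the last fraction against $\mathrm ds/s$ over $(0,\infty)$ is at most $2$. Therefore
\[
    J_\rho(M,\nu)\leq J_\rho(M,\nu_0)+16d^2+C_\rho\|e\|_{L^2(B_1)}.\qedhere
\]
\end{proof}

\end{document}
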